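\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\U}{\mathbf U}
\newcommand{\Tx}{\mathcal T_x}
\newcommand{\Treg}{\mathcal T^{\rm reg}_x}
\newcommand{\Pb}{\eqref{eq}--\eqref{ishii}}

\begin{document}

\title{\bf A smoothing approach to uniqueness for two-domain Bellman equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Barles, Briani and Chasseigne for infinite horizon control problems whose dynamic and running cost jump across a hyperplane. The subsolution is cut along the hyperplane, its two halves are moved apart, the gap is filled with a suitable constant normal slope, and the result is mollified. This produces a smooth approximate subsolution of each equation on the corresponding closed half-space, and comparison then follows from the definition of a supersolution. No doubling of variables, blow-up or controlled trajectory is involved. The same smoothing is used to identify the maximal solution, and the full characterization of the extremal solutions is recovered under the original assumptions.
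\end{abstract}

\noindent{\bf Key-words}: Bellman equation, discontinuous Hamiltonian, comparison principle, smooth subsolutions.\\
{\bf AMS Class. No}: 49L20, 49L25, 35F21.

\section{Introduction}

We study a control system in $\R^N$ which has dynamic $b_1$ and running cost $l_1$ in $\Omega_1:=\{x_N>0\}$, and unrelated data $b_2,l_2$ in $\Omega_2:=\{x_N<0\}$. Given control sets $A_1,A_2$ and a discount factor $\lambda>0$, the Hamiltonians are
$$H_i(x,r,p):=\sup_{\alpha_i\in A_i}\{-b_i(x,\alpha_i)\cdot p+\lambda r-l_i(x,\alpha_i)\}.$$
With $\H:=\{x_N=0\}$, the Bellman problem in the sense of Ishii reads
\begin{gather}
H_i(x,u,Du)=0\quad\text{in }\Omega_i\quad(i=1,2),\label{eq}\\
\min_{i}H_i(x,u,Du)\le0\le\max_{i}H_i(x,u,Du)\quad\text{on }\H.\label{ishii}
\end{gather}
A trajectory can also slide along $\H$ by mixing the two dynamics. For $a=(\alpha_1,\alpha_2,\mu)$ in $A:=A_1\times A_2\times[0,1]$, put
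$$(b_\H,l_\H)(x,a):=\mu\,(b_1,l_1)(x,\alpha_1)+(1-\mu)\,(b_2,l_2)(x,\alpha_2),$$
and let $A_0(x)$ be the set of $a\in A$ such that $b_\H(x,a)\cdot e_N=0$. Sliding leads to the further inequality
\begin{equation}\label{tang}
H_T(x,u,D_\H u)\le0\quad\text{on }\H,
\end{equation}
where $D_\H u$ is the gradient of $u|_\H$ and
$$H_T(x,r,p'):=\sup_{a\in A_0(x)}\{-b_\H(x,a)\cdot(p',0)+\lambda r-l_\H(x,a)\}.$$

Problem \Pb\ may have several solutions. The main result of Barles, Briani and Chasseigne \cite[Theorem 4.1 and Corollary 4.4]{BBC} is that every subsolution which satisfies \eqref{tang} lies below every supersolution, and that the minimal and maximal solutions of \Pb\ are two explicit value functions $\U^-$ and $\U^+$. Our purpose is to prove this in a simpler way.

For a continuous, convex and coercive Hamiltonian, there is a very short proof of comparison: mollify the subsolution, apply Jensen's inequality, and use the result as a test function for the supersolution. Here this fails for two reasons.
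\begin{itemize}
\item[1)] Near $\H$, a convolution mixes gradients which satisfy $H_1\le0$ with gradients which only satisfy $H_2\le0$.
\item[2)] A convolution does not see \eqref{tang}, since $\H$ has measure zero.
\end{itemize}
Both obstacles disappear if $\H$ is given some thickness. Inequality \eqref{tang} provides a normal slope $s(x')$ such that the vector $(D_\H u,s)$ satisfies \emph{both} $H_1\le0$ and $H_2\le0$. We insert a layer with this slope between the two halves of $u$:
\begin{equation}\label{w}
w_\e(x',x_N):=\begin{cases}
u(x',x_N-\e^2)+\e^2s(x')&\text{if }x_N>\e^2,\\
u(x',0)+x_N\,s(x')&\text{if }|x_N|\le\e^2,\\
u(x',x_N+\e^2)-\e^2s(x')&\text{if }x_N<-\e^2.
\end{cases}
\end{equation}
We then mollify at scale $\e$ in $x'$ and $\e^2$ in $x_N$. From a point of $\Ob_1$ the kernel cannot reach beyond the layer, so it only meets gradients which are admissible for $H_1$, and likewise for $\Ob_2$. The slope $s$ is merely measurable, but its tangential variations contribute only $O(\e^2/\e)$ to the gradient. The short proof now goes through.

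Let us compare with earlier arguments. In \cite{BBC}, the subsolution is mollified along $\H$ and serves as a test function on $\H$ only. One then needs the usual comparison argument in each $\Omega_i$, optimality principles for exit time problems with discontinuous data, and an alternative for supersolutions on $\H$. This scheme is developed in \cite{BBC2,BC,Book}, where it is extended to the stratified problems of Bressan and Hong \cite{BH}; it still relies on dynamic programming inequalities for supersolutions. A second route converts the problem into a flux-limited one. Comparison then comes from the vertex test function of Imbert and Monneau \cite{IM}, or from the simpler proof of \cite{BBCI}, which doubles the variables twice and examines five configurations near $\H$. A third route, due to Lions and Souganidis \cite{LS} (see also \cite{FIM}), uses a blow-up and an analysis of one-sided derivatives at the junction. The last two routes reach Hamiltonians which are not convex, whereas convexity is essential for us. In exchange, we need no property of the supersolution beyond its definition, and we treat the points on and off $\H$ together.

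Several ingredients are borrowed. Mollifying subsolutions of convex equations is classical \cite{L}, shifts in the normal direction are familiar from state constraints \cite{So}, and smooth subsolutions are central in the duality theory of optimal control \cite{FV,V}. The existence of the slope $s$ at a given point expresses the formula $H_T=\min_{p_N}\max(H_1,H_2)$, which is contained in the proof of \cite[Theorem 3.3]{BBC} (see also \cite{BBCI}); we obtain it from the elementary step of the Hahn--Banach theorem. Theorem~\ref{value} and Lemma~\ref{regular} are results of \cite{BBC}, reproved here by condensed versions of the original arguments. What we believe to be new is the construction \eqref{w} and its use for comparison and maximality.

Section~\ref{sec:control} contains the assumptions and the facts about $\U^\pm$. Section~\ref{sec:sub} carries out the smoothing, and Section~\ref{sec:uni} gives the comparison theorem and its corollary. The complete proof of comparison consists of Lemmas~\ref{slope} and~\ref{layer} and Theorems~\ref{smooth} and~\ref{comp}. It can be read directly after Subsection~\ref{sec:ass}; everything else serves only the corollary.

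\section{The control problem}\label{sec:control}

\subsection{Assumptions and definitions}\label{sec:ass}

The assumptions are those of \cite{BBC}. For $i=1,2$:
\begin{itemize}
\item[{[H0]}] $A_i$ is a compact metric space, and $b_i:\R^N\times A_i\to\R^N$ is bounded, continuous, and Lipschitz continuous in $x$ uniformly in $\alpha_i$.
\item[{[H1]}] $l_i:\R^N\times A_i\to\R$ is bounded and continuous.
\item[{[H2]}] For every $x$, the set $K_i(x):=\{(b_i,l_i)(x,\alpha_i):\alpha_i\in A_i\}$ is closed and convex, and $b_i(x,A_i)\supset\overline{B(0,\delta)}$, where $\delta>0$ is a fixed constant.
\end{itemize}
Let $M$ be a bound for the $|b_i|$ and $|l_i|$. Then $H_i$ is continuous, it is convex and $M$-Lipschitz continuous in $p$, and
\begin{equation}\label{coer}
H_i(x,r,p)\ge\delta|p|+\lambda r-M.
\end{equation}
We write $x=(x',x_N)$ and identify $\H$ with $\R^{N-1}$. ``Almost everywhere on $\H$'' refers to the Lebesgue measure of $\R^{N-1}$; for $N=1$ it means ``at $0$''.

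\begin{defi}\label{def}
A bounded usc function $u$ is a subsolution of \Pb\ if, whenever $\phi\in C^1(\R^N)$ and $u-\phi$ has a local maximum at $x$, there is an index $i$ such that
$$x\in\Ob_i\quad\text{and}\quad H_i(x,u(x),D\phi(x))\le0.$$
Supersolutions are bounded lsc functions with the same property for local minima and the reverse inequality. A solution is both. Finally, $u$ satisfies \eqref{tang} if $H_T(x,u(x),D_\H\phi(x))\le0$ whenever $\phi\in C^1(\H)$ and $u|_\H-\phi$ has a local maximum at $x\in\H$.
\end{defi}

Subsolutions are Lipschitz continuous. Indeed, if $\delta L>M+\lambda\|u\|_\infty$, then \eqref{coer} forces the maximum of $y\mapsto u(y)-L|y-x|$ to be attained at $y=x$. We shall use Rademacher's theorem, and the standard fact that a continuous function can be touched strictly from above by a $C^1$ function at any point of differentiability \cite[Chapter II]{BCD}. Thus a subsolution satisfies $H_i(x,u,Du)\le0$ a.e.\ in $\Omega_i$, and if it satisfies \eqref{tang}, it does so a.e.\ on $\H$.

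\subsection{The value functions}

For $x\in\H$ and $a\in A_0(x)$, write $\beta_i(x):=b_i(x,\alpha_i)\cdot e_N$. As in \cite{BBC}, $a$ is called \emph{regular} if $\beta_1(x)\le0\le\beta_2(x)$. We call it \emph{transversal} if $\beta_1(x)\beta_2(x)<0$. A transversal control extends to the points $y\in\H$ near $x$ by
\begin{equation}\label{ay}
a_y:=\Big(\alpha_1,\alpha_2,\frac{\beta_2(y)}{\beta_2(y)-\beta_1(y)}\Big)\in A_0(y).
\end{equation}
The map $y\mapsto a_y$ is Lipschitz continuous and $a_x=a$. Each $a_y$ is transversal, and it is regular if $a$ is. The other controls are handled by approximation.

\begin{lem}\label{dense}
Assume [H0], [H1] and [H2]. If $a\in A_0(x)$ is not transversal, then $(b_\H,l_\H)(x,a)$ is a limit of pairs $(b_\H,l_\H)(x,a^\theta)$ with $a^\theta\in A_0(x)$ regular and transversal.
\end{lem}

\begin{proof}
Put $\mu_1:=\mu$, $\mu_2:=1-\mu$ and $k_i:=(b_i,l_i)(x,\alpha_i)$. From $\mu_1\beta_1+\mu_2\beta_2=0$ and $\beta_1\beta_2\ge0$ we get $\mu_1\beta_1=\mu_2\beta_2=0$. Choose $n_1\in K_1(x)$ with velocity $-\delta e_N$ and $n_2\in K_2(x)$ with velocity $\delta e_N$. For $\theta>0$, the point $(\mu_ik_i+\theta n_i)/(\mu_i+\theta)$ belongs to $K_i(x)$, and its normal velocity is negative for $i=1$ and positive for $i=2$. Mix these two points with weights $(\mu_i+\theta)/(1+2\theta)$. The result has zero normal velocity and tends to $\mu_1k_1+\mu_2k_2$ as $\theta\to0$.
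\end{proof}

Let $(b,l)(x,a)$ stand for $(b_i,l_i)(x,\alpha_i)$ if $x\in\Omega_i$ and for $(b_\H,l_\H)(x,a)$ if $x\in\H$. We denote by $\Tx$ the set of pairs $(X,a)$, with $X:[0,\infty)\to\R^N$ Lipschitz continuous and $a:[0,\infty)\to A$ measurable, such that $X(0)=x$ and $\dot X=b(X,a)$ a.e. The subset $\Treg$ consists of the pairs for which $a(t)$ is a regular element of $A_0(X(t))$ at almost every time $t$ with $X(t)\in\H$. The value functions are
$$\U^-(x):=\inf_{\Tx}\int_0^\infty l(X,a)e^{-\lambda t}dt,\qquad
\U^+(x):=\inf_{\Treg}\int_0^\infty l(X,a)e^{-\lambda t}dt.$$

\begin{theo}\label{value}
Assume [H0], [H1] and [H2]. Then $\U^-$ and $\U^+$ are solutions of \Pb, and $\U^-$ satisfies \eqref{tang}.
\end{theo}

\begin{proof}
Let $\U$ be either function; trajectories are taken in the corresponding class.

\smallskip\noindent\textsc{Step 1 --} Let $|e|=1$ and $X(t):=x+t\delta e$. Since $b_i$ is continuous, $A_i$ is compact and $\delta e\in b_i(X(t),A_i)$ for all $t$, Filippov's selection lemma \cite[Theorem 8.2.10]{AF} gives measurable $\alpha_i(\cdot)$ with $b_i(X(t),\alpha_i(t))=\delta e$. This defines an element of $\Treg$, because either $e\cdot e_N=0$ or $X$ meets $\H$ at most once. In particular $|\U|\le M/\lambda$, and a trajectory defined for a short time can always be continued. Both classes are stable under time shifts and concatenation, whence the dynamic programming principle
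$$\U(x)=\inf_{(X,a)}\Big\{\int_0^\tau l(X,a)e^{-\lambda t}dt+e^{-\lambda\tau}\U(X(\tau))\Big\}\qquad(\tau>0).$$
Applied to straight lines, it gives $\U(x)-\U(y)\le2M|x-y|/\delta$. If $\phi\in C^1(\R^N)$ and $\phi(x)=\U(x)$, the chain rule turns it into
\begin{equation}\label{dpp}
\sup_{(X,a)}\Big\{\int_0^\tau G(X,a)e^{-\lambda t}dt-e^{-\lambda\tau}(\U-\phi)(X(\tau))\Big\}=0,
\end{equation}
where $G(y,a):=-b(y,a)\cdot D\phi(y)+\lambda\phi(y)-l(y,a)$.

\smallskip\noindent\textsc{Step 2 --} Suppose that $\U-\phi$ has a local minimum at $x$ and that the supersolution inequality fails. Then $G(y,a)$ is bounded above by a negative constant for $y$ near $x$ and $a\in A$. As $|X(t)-x|\le Mt$, this contradicts \eqref{dpp} for small $\tau$.

\smallskip\noindent\textsc{Step 3 --} Suppose that $(\U-\phi)|_\H$ has a local maximum at $x\in\H$. Let $a\in A_0(x)$, with $a$ regular if $\U=\U^+$. We claim that $G(x,a)\le0$. By Lemma~\ref{dense} we may take $a$ transversal. Solve $\dot X=b_\H(X,a_X)$, $X(0)=x$, in $\H$. By \eqref{dpp}, $\int_0^\tau G(X,a_X)e^{-\lambda t}dt\le0$ for small $\tau$. Dividing by $\tau$ and letting $\tau\to0$ proves the claim. In particular $\U^-$ satisfies \eqref{tang}.

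\smallskip\noindent\textsc{Step 4 --} Suppose that $\U-\phi$ has a local maximum at $x$ and that the subsolution inequality fails. For each $i$ with $x\in\Ob_i$, there is then a control $\alpha_i$ such that
$$G_i:=-b_i(x,\alpha_i)\cdot D\phi(x)+\lambda\phi(x)-l_i(x,\alpha_i)>0.$$
By [H2], a small perturbation in $K_i(x)$ ensures that $b_i(x,\alpha_i)\cdot e_N\ne0$. If, for one such $i$, the solution of $\dot X=b_i(X,\alpha_i)$, $X(0)=x$, lies in $\Omega_i$ for small $t>0$, then \eqref{dpp} gives $G_i\le0$ as in Step 3. Otherwise $x\in\H$ and $\beta_1(x)<0<\beta_2(x)$, and Step 3 gives $\mu G_1+(1-\mu)G_2\le0$ for some $\mu\in(0,1)$. Either way we have a contradiction.
\end{proof}

\section{Properties of viscosity subsolutions}\label{sec:sub}

We first find the slope to be used in the layer.

\begin{lem}\label{slope}
Assume [H0], [H1] and [H2]. There is a Borel function $S(x,r,p')$ such that, whenever $x\in\H$ and $H_T(x,r,p')\le0$, the number $S=S(x,r,p')$ is finite and
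$$H_1(x,r,(p',S))\le0,\qquad H_2(x,r,(p',S))\le0.$$
\end{lem}

\begin{proof}
For $a\in A$, put $\beta(a):=b_\H(x,a)\cdot e_N$ and $g(a):=-b_\H(x,a)\cdot(p',0)+\lambda r-l_\H(x,a)$, and define
$$S(x,r,p'):=\sup\{g(a)/\beta(a):\ a\in A,\ \beta(a)>0\}.$$
For fixed $a$, both $\beta$ and $g$ are continuous in $(x,r,p')$. So $S$ is lsc, hence Borel.

By [H2], the planar set $C:=\{(\beta(a),g(a)):a\in A\}$ is an affine image of the convex hull of $K_1(x)\cup K_2(x)$. It is therefore convex, and it has points on both sides of the axis $\{\beta=0\}$. The hypothesis $H_T\le0$ says that $g\le0$ at the points of $C$ on this axis. Let $(\beta_\pm,g_\pm)\in C$ with $\beta_-<0<\beta_+$. The segment joining these points crosses the axis at height $(\beta_+g_--\beta_-g_+)/(\beta_+-\beta_-)\le0$, so that $g_+/\beta_+\le g_-/\beta_-$. Hence $g_+/\beta_+\le S\le g_-/\beta_-$, and $g-S\beta\le0$ on all of $C$. The choices $\mu=1$ and $\mu=0$ give the two inequalities.
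\end{proof}

The next lemma is pure calculus. Let $u:\R^N\to\R$ be bounded and Lipschitz continuous, and let $s:\H\to\R$ be bounded and measurable. Define a bounded vector field $P$ by
$$P:=Du\quad\text{a.e.\ in }\Omega_1\cup\Omega_2,\qquad P:=(D_\H u,s)\quad\text{a.e.\ on }\H.$$
For $0<\e<1$, set
$$T_\e(t):=\max(-\e^2,\min(t,\e^2)),\qquad \pi_\e(z):=z-T_\e(z_N)e_N.$$
The map $\pi_\e$ projects the layer $\{|z_N|\le\e^2\}$ onto $\H$ and is a translation on each side of it. So a property which holds a.e.\ in $\Omega_1\cup\Omega_2$ and a.e.\ on $\H$ holds at $\pi_\e(z)$ for a.e.\ $z\in\R^N$. Fix a smooth $\rho\ge0$ with integral $1$, supported in the unit ball of $\R^N$, and put
$$\rho_\e(z):=\e^{-N-1}\rho(z'/\e,z_N/\e^2),\qquad
w_\e(z):=u(\pi_\e(z))+s(z')T_\e(z_N),\qquad u_\e:=\rho_\e*w_\e.$$
This $w_\e$ is the function \eqref{w}.

\begin{lem}\label{layer}
The function $u_\e$ is smooth and, uniformly in $x\in\R^N$,
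\begin{equation}\label{grad}
u_\e(x)=u(x)+O(\e),\qquad Du_\e(x)=\int P(\pi_\e(z))\,\rho_\e(x-z)\,dz+O(\e).
\end{equation}
Moreover, if $\rho_\e(x-z)\ne0$, the point $y=\pi_\e(z)$ satisfies
\begin{equation}\label{side}
|y-x|\le2\e,\qquad\text{and}\qquad x\in\Ob_i\ \Longrightarrow\ y\in\Ob_i\quad(i=1,2).
\end{equation}
\end{lem}

\begin{proof}
If $\rho_\e(x-z)\ne0$, then $|z-x|\le\e$ and $|z_N-x_N|\le\e^2$. This gives \eqref{side}, and then the estimate on $u_\e-u$.

The function $u\circ\pi_\e$ is Lipschitz continuous. Its gradient is $Du(\pi_\e(z))$ outside the layer and $(D_\H u(z'),0)$ inside. The distributional $z_N$-derivative of $c_\e(z):=s(z')T_\e(z_N)$ is $0$ outside the layer and $s(z')$ inside. After convolution, these two contributions add up to the integral in \eqref{grad}. There remain the tangential derivatives of $\rho_\e*c_\e$, and for $j<N$,
$$|\partial_j(\rho_\e*c_\e)|\le\|\partial_j\rho_\e\|_{L^1}\|c_\e\|_\infty\le\e^{-1}\|\partial_j\rho\|_{L^1}\;\e^2\|s\|_\infty=O(\e).$$
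This completes the proof.
\end{proof}

\begin{theo}\label{smooth}
Assume [H0], [H1] and [H2]. Let $u$ be a subsolution of \Pb\ which satisfies \eqref{tang}. Then $u$ is the uniform limit, as $\e\to0$, of smooth functions $u_\e$ such that
$$H_i(x,u_\e(x),Du_\e(x))\le o(1)\quad\text{for all }x\in\Ob_i\quad(i=1,2),$$
where $o(1)\to0$ uniformly for $x$ in bounded sets.
\end{theo}

\begin{proof}
For a.e.\ $y\in\H$, set $s(y):=S(y,u(y),D_\H u(y))$. This function is measurable, and it is bounded by Lemma~\ref{slope} and \eqref{coer}. Define $P$ and $u_\e$ with this $s$. Then
$$H_i(y,u(y),P(y))\le0\quad\text{a.e.\ in }\Omega_i\text{ and a.e.\ on }\H.$$
Let $x\in\Ob_i$ and write $y=\pi_\e(z)$. We use \eqref{grad} and Jensen's inequality, and then the uniform continuity of $H_i$ on bounded sets:
\begin{align*}
H_i(x,u_\e(x),Du_\e(x))&\le\int H_i(x,u(x),P(y))\,\rho_\e(x-z)\,dz+O(\e)\\
&\le\int H_i(y,u(y),P(y))\,\rho_\e(x-z)\,dz+o(1).
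\end{align*}
By \eqref{side}, only points $y\in\Ob_i$ occur in the last integral, which is therefore nonpositive.
\end{proof}

The last lemma of this section is needed only for the maximality of $\U^+$. It gives the part of \eqref{tang} which every subsolution satisfies.

\begin{lem}\label{regular}
Assume [H0], [H1] and [H2]. Let $u$ be a subsolution of \Pb, and let $u|_\H$ be differentiable at $y\in\H$. If $a\in A_0(y)$ is regular and transversal, then
\begin{equation}\label{reg}
-b_\H(y,a)\cdot(D_\H u(y),0)+\lambda u(y)-l_\H(y,a)\le0.
\end{equation}
\end{lem}

\begin{proof}
The two affine functions $g_i(\sigma):=-b_i(y,\alpha_i)\cdot(D_\H u(y),\sigma)+\lambda u(y)-l_i(y,\alpha_i)$ have different slopes, so they agree at some $\sigma\in\R$. Their common value equals $\mu g_1(\sigma)+(1-\mu)g_2(\sigma)$, which is the left-hand side of \eqref{reg}.

Take $\phi\in C^1(\H)$ such that $u|_\H-\phi$ has a strict local maximum at $y$. As $k\to\infty$, the function $u(z)-\phi(z')-\sigma z_N-kz_N^2$ has local maximum points $z^k\to y$. Along a subsequence, there is a fixed $i$ such that $z^k\in\Ob_i$ and
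$$-b_i(z^k,\alpha_i)\cdot\big(D_\H\phi((z^k)'),\,\sigma+2kz^k_N\big)+\lambda u(z^k)-l_i(z^k,\alpha_i)\le0.$$
Since $\beta_1(y)<0<\beta_2(y)$, the term $-2kz_N^k\,b_i(z^k,\alpha_i)\cdot e_N$ is nonnegative for large $k$. We drop it and pass to the limit, which gives $g_i(\sigma)\le0$.
\end{proof}

\section{Comparison and uniqueness}\label{sec:uni}

\begin{theo}\label{comp}
Assume [H0], [H1] and [H2]. If $u$ is a bounded usc subsolution of \Pb\ which satisfies \eqref{tang}, and $v$ is a bounded lsc supersolution of \Pb, then $u\le v$ in $\R^N$.
\end{theo}

\begin{proof}
Let $u_\e$ be given by Theorem~\ref{smooth}, put $\chi(x):=(1+|x|^2)^{1/2}$, and fix $\eta>0$. The function $v-(u_\e-\eta\chi)$ attains its minimum at a point $x_\e$, which stays bounded as $\e\to0$. By Definition~\ref{def}, there is an index $i$ such that $x_\e\in\Ob_i$ and, all functions being evaluated at $x_\e$,
$$0\le H_i(x_\e,v,Du_\e-\eta D\chi)\le H_i(x_\e,u_\e,Du_\e)+\lambda(v-u_\e)+M\eta.$$
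The first term on the right is at most $o(1)$. Hence, for every $x\in\R^N$,
$$u_\e(x)-\eta\chi(x)-v(x)\le u_\e(x_\e)-v(x_\e)\le M\eta/\lambda+o(1).$$
Let $\e\to0$, and then $\eta\to0$.
\end{proof}

\begin{cor}\label{extremal}
Assume [H0], [H1] and [H2].
\begin{itemize}
\item[(i)] The solution $\U^-$ lies below every supersolution of \Pb.
\item[(ii)] The solution $\U^+$ lies above every subsolution of \Pb.
\item[(iii)] $\U^-$ is the only solution of \Pb\ which satisfies \eqref{tang}.
\end{itemize}
\end{cor}

\begin{proof}
Parts (i) and (iii) follow at once from Theorems~\ref{value} and~\ref{comp}.

For (ii), let $u$ be a subsolution, and define $P$ and $u_\e$ as in Lemma~\ref{layer} with $s=0$. By \eqref{grad}, $u_\e$ and $Du_\e$ are bounded uniformly in $\e$. We claim that
\begin{equation}\label{claim}
\limsup_{\e\to0}\big\{\lambda u_\e(x)-b(x,a)\cdot Du_\e(x)\big\}\le l(x,a)
\end{equation}
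if $x\notin\H$ and $a\in A$, and also if $x\in\H$ and $a\in A_0(x)$ is regular.

In the first case, put $a_y:=a$. In the second, Lemma~\ref{dense} and the bound on $Du_\e$ allow us to take $a$ transversal, and we define $a_y$ by \eqref{ay}. Let $E$ be the one of the sets $\Omega_1,\Omega_2,\H$ which contains $x$. By the subsolution inequality in $\Omega_i$, or by Lemma~\ref{regular} if $E=\H$,
$$\lambda u(y)-b(y,a_y)\cdot P(y)\le l(y,a_y)\quad\text{for a.e.\ }y\in E\text{ near }x.$$
The functions $u(y)$, $b(y,a_y)$ and $l(y,a_y)$ are continuous on $E$ near $x$, and $P$ is bounded. Therefore $\lambda u(x)-b(x,a)\cdot P(y)\le l(x,a)+o(1)$ for a.e.\ $y\in E$ with $|y-x|\le2\e$. By \eqref{side}, for small $\e$ only such points $y=\pi_\e(z)$ occur in \eqref{grad}. Averaging over them proves \eqref{claim}.

Now let $(X,a)\in\Treg$. By the chain rule,
$$u_\e(x)=\int_0^\infty\big\{\lambda u_\e(X)-b(X,a)\cdot Du_\e(X)\big\}e^{-\lambda t}dt.$$
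The expression in braces is uniformly bounded, so Fatou's lemma and \eqref{claim} give $u(x)\le\int_0^\infty l(X,a)e^{-\lambda t}dt$. Taking the infimum over $\Treg$, we obtain $u(x)\le\U^+(x)$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{comp} uses the continuity of the $b_i$ but not their Lipschitz continuity. Of the subsolution, it uses only that $u$ is bounded and Lipschitz continuous, with $H_i(x,u,Du)\le0$ a.e.\ in $\Omega_i$ and $H_T(x,u,D_\H u)\le0$ a.e.\ on $\H$.
\end{rem}

\end{document}
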